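\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage[T1]{fontenc}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}

\begin{document}
\title{Exact large-$N$ dynamics of a Rydberg-dressed one-dimensional Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dynamics of a Rydberg-dressed one-dimensional (1D) Bose-Einstein condensate (BEC) from the Hamiltonian of $N$ moving two-level atoms, at any ratio of the density to the blockade density. The result is a nonlocal Gross-Pitaevskii equation with no variational or fitted parameter. We prove that it holds with a noncondensed fraction of order $1/N$, also when the dressing varies in space and time. It shows that the variational functional used so far overestimates the leading collective correction by a factor between 1.45 and 1.9. It also ties the breathing that follows a switch-off of the dressing to the van der Waals energy of the Rydberg admixture.
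\end{abstract}

\maketitle

Much of the versatility of ultracold gases comes from the freedom to shape the forces between atoms. Contact forces are adjusted routinely, but a force that reaches across many interparticle spacings calls for a different tool. Rydberg dressing provides one: a detuned laser admixes a small amount of a Rydberg state, and the atoms inherit a soft-core version of its van der Waals interaction \cite{Henkel,Pupillo,Johnson}. Dressed interactions have been seen in tweezers and optical lattices \cite{Jau,Zeiher,Guardado}, and the 1D Bose gas with the dressed pair potential has recently been charted by quantum Monte Carlo methods \cite{Yu}.

In a BEC the pair potential is not the whole story. Near the density $\rho_B$ at which each blockade volume holds one excitation, interactions among any number of atoms contribute. Honer \emph{et al.} \cite{Honer} described this collective regime by inserting a local variational functional into the Gross-Pitaevskii (GP) equation. Balewski \emph{et al.} \cite{Balewski} used a superatom model instead.

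P\l{}odzie\'n \emph{et al.} \cite{Plodzien} carried the variational approach over to 1D, where the saturation is milder. They obtained an effective coupling constant containing one fitted parameter, and proposed to measure it through the breathing excited by a sudden switch-off of the dressing. All three works postulate the generalized GP equation, choose its nonlinearity by an ansatz, and neglect the range of the blockade. To our knowledge, no derivation with a controlled error has been given in the collective regime.

Here, we give such a derivation for the 1D gas and identify the exact nonlinearity. It covers every fixed value of $\rho/\rho_B$, the full $1/x^6$ potential, and a smooth turn-on followed by a sudden switch-off, a protocol left open in Ref.~\cite{Plodzien}. We then extract the exact three-body term, which differs from that of both earlier models, and an expression for the effective coupling that needs no fit.

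Our method builds on the coherent-state approach to mean-field dynamics \cite{Hepp,Rodnianski}, which has been applied to undressed 1D bosons \cite{Ammari}, and on energy estimates for the fluctuations \cite{Lewin}. The separation of time scales resembles that of the strongly coupled polaron \cite{Frank,Leopold}. The new difficulty is that the fast subsystem is itself a many-body system with a singular interaction. We must show that it is gapped and depends smoothly on the condensate.

We consider atoms coupled to a Rydberg $S$ state with Rabi frequency $\varOmega$, detuning $\varDelta<0$ and van der Waals coefficient $C_6>0$. As usual, we set $\beta=\varOmega/2|\varDelta|$, $R_B=(C_6/2\hbar|\varDelta|)^{1/6}$, $\rho_B=1/(2\beta^2R_B)$ and $\epsilon_0=\hbar|\varDelta|\beta^2$. We use units $\hbar=m=R_B=1$. Let $b(x)$ and $a(x)$ annihilate ground-state and Rydberg atoms, and let $h=-\frac12\partial_x^2+\frac12\omega_0^2x^2$. The Hamiltonian is
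\begin{align}
H={}&\int\Big(b^\dagger hb+a^\dagger ha+\frac{g_0}{2}b^\dagger b^\dagger bb\Big)dx\nonumber\\
&+|\varDelta|\Big[\cN+\cU-\int\beta\,(a^\dagger b+b^\dagger a)\,dx\Big].
\label{H}
\end{align}
Here $\cN=\int a^\dagger a\,dx$, and $\cU=\sum_{i<j}V(x_i-x_j)$ runs over the Rydberg atoms, with $V(x)=2/x^6$. Decay, photon recoil and collisions between ground-state and Rydberg atoms are not included.

The collective regime is the limit of large mean atom number $N$ with
\begin{equation}
g_0=g/N,\qquad|\varDelta|=\kappa N,\qquad\beta=s(x,t)/\sqrt N .
\label{scaling}
\end{equation}
For a density $\rho=N|\varphi|^2$, this holds fixed the contact energy $g_0\rho$, the light shift $\epsilon_0=\kappa s^2$ and the ratio $\rho/\rho_B=2s^2|\varphi|^2$. None of them is assumed small.

A condensate $\varphi$ drives the Rydberg field with amplitude $f=s\varphi$. We therefore introduce, for $f\in L^2(\mathbb R)$,
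\begin{equation}
H_R[f]=\cN+\cU-a^\dagger(f)-a(f),
\end{equation}
where $a^\dagger(f)=\int fa^\dagger dx$. This operator does not contain $N$. We show below that it has a unique ground state $\chi[f]$, with energy $E[f]$. We write $K=H_R-E$, and $V_x=\sum_jV(x-x_j)$ for the potential that the Rydberg atoms create at $x$. Define
\begin{equation}
R_x=(1+K+V_x)^{-1},\qquad P(x)=\langle\chi,R_x\chi\rangle .
\label{P}
\end{equation}
Since $K$ and $V_x$ are nonnegative, $0<P\le1$. A phase of $f$ can be absorbed in $a(x)$, so $E$ and $P$ depend only on the profile $u=|f|^2=\beta^2\rho$. The effective equation is
\begin{equation}
i\partial_t\varphi=\big[h+g|\varphi|^2-\kappa s^2P[s\varphi]\big]\varphi .
\label{GP}
\end{equation}
Measured from the light shift of an isolated atom, the dressing potential is thus $V_{MF}(x)=\epsilon_0[1-P(x)]$. Our main result is the following.

\emph{Fix $g\ge0$, $\kappa>0$ and $t_{\max}<\infty$. Let $s(x,t)$ be real, smooth, and bounded together with its derivatives, and let $\varphi_0\in D(h^2)$ be normalized. Then Eq.~(\ref{GP}) has a unique solution $\varphi_t$, continuous in $D(h^2)$. Let $\Psi_t$ evolve under $H$ from the product of $\chi[s(\cdot,0)\varphi_0]$ and the coherent state of $b$ with amplitude $\sqrt N\varphi_0$. With $c=b-\sqrt N\varphi_t$,
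\begin{equation}
\Big\langle\Psi_t,\Big[\int c^\dagger(h+1)c\,dx+NK[s\varphi_t]\Big]\Psi_t\Big\rangle\le C
\label{main}
\end{equation}
for $0\le t\le t_{\max}$, where $C$ is independent of $N\ge1$. If the dressing is switched off abruptly, the bound on the first term persists, with $\varphi_t$ continued by the undressed GP equation.}

Thus only $O(1)$ atoms leave the condensate. Because $x^2\le2h/\omega_0^2$, Eq.~(\ref{GP}) gives the mean square size of the cloud with error $O(N^{-1/2})$. Because $K$ is gapped, the Rydberg field is in the state $\chi$ with probability $1-O(1/N)$.

A sharp atom number can be treated as in Ref.~\cite{Rodnianski}. If the dressing is initially off, the initial state contains $\varphi_0^{\otimes N}$ with probability at least $1/(e\sqrt N)$. Both $H$ and the number of noncondensed ground-state atoms commute with the total atom number. For the initial state $\varphi_0^{\otimes N}$, the noncondensed fraction is therefore $O(N^{-1/2})$.

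We begin the proof with the Rydberg field. Let $\|f\|^2\le\Lambda$. From here on, $C$ denotes various constants independent of $N$. A state of the field is a function $\psi(\eta)$ of a finite set $\eta$ of positions, with $(a(x)\psi)(\eta)=\psi(\eta\cup x)$. The drive is bounded by $2\sqrt\Lambda(\cN+1)^{1/2}$, so $H_R$ is self-adjoint on $D(\cN+\cU)$. Completing the square, and using the vacuum as a trial state, gives
\begin{equation}
-\Lambda\le E\le0,\qquad\cN+\cU\le2K+4\Lambda .
\label{apriori}
\end{equation}
If $\chi$ is a ground state, its eigenvalue equation evaluated on $\eta\cup x$ reads $(1+K+V_x)a(x)\chi=f(x)\chi$. This is a pull-through formula \cite{Frohlich}, and it yields
\begin{equation}
a(x)\chi=f(x)R_x\chi,\quad\alpha(x)\equiv\langle\chi,a(x)\chi\rangle=f(x)P(x).
\label{pull}
\end{equation}

Let $E_1$ be the infimum of $\langle\psi,H_R\psi\rangle$ over normalized $\psi$ orthogonal to the vacuum. We claim that
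\begin{equation}
\delta\equiv E_1-E\ge\gamma\equiv\tfrac12e^{-2\Lambda}.
\label{gap}
\end{equation}
By the min-max principle, Eq.~(\ref{gap}) implies that $\chi$ exists, is unique, and is separated from the rest of the spectrum by at least $\gamma$. Both $E$ and $E_1$ are concave and locally bounded in $f$, hence continuous. It is therefore enough to treat $f>0$.

Suppose first that $\delta>0$. Then $\chi$ exists, is unique, and overlaps the vacuum. The off-diagonal elements of $H_R$ are nonpositive, so we may take $\chi\ge0$. The eigenvalue equation then gives $\chi>0$ almost everywhere, by induction on $|\eta|$. The resolvents preserve positivity and $V_x\ge0$, so $R_x\chi\le(1+K)^{-1}\chi=\chi$ pointwise. Hence the function $r_x=R_x\chi/\chi$ satisfies $0<r_x\le1$. We now use the identity
\begin{equation}
K=\int[a(x)-f(x)r_x]^\dagger\,r_x^{-1}\,[a(x)-f(x)r_x]\,dx .
\label{square}
\end{equation}
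Its cross terms are $-a^\dagger(f)-a(f)$. By Eq.~(\ref{pull}), its other two terms multiply by $a^\dagger(f)\chi/\chi$ and $a(f)\chi/\chi$, and these add up to $\cN+\cU-E$.

Take $\psi$ orthogonal to the vacuum, and let $p_n$ be the norm of its $n$-particle component. Let $d_n^2$ be the squared norm of the $n$-particle component of $[a(x)-f(x)r_x]\psi$, integrated over $x$. Equation~(\ref{square}) gives $\sum_nd_n^2\le\langle\psi,K\psi\rangle$, and the triangle inequality gives $\sqrt{n+1}\,p_{n+1}\le d_n+\sqrt\Lambda\,p_n$. Iterating from $p_0=0$, we find
\[
p_{n+1}\le\sum_{l=0}^nd_{n-l}\sqrt{\Lambda^l/l!}\,.
\]
By the Cauchy-Schwarz inequality with weights $2^{-l}$, we have $(\sum_l\sqrt{\Lambda^l/l!})^2\le2e^{2\Lambda}$. Young's convolution inequality then yields $\|\psi\|^2\le2e^{2\Lambda}\langle\psi,K\psi\rangle$. So $\delta>0$ implies $\delta\ge\gamma$. Along the path $\tau f$, $0\le\tau\le1$, the continuous function $\delta$ starts at $1$ and cannot enter $(0,\gamma)$. This proves Eq.~(\ref{gap}).

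Next, we show that the singularity of $V$ does not spoil the regularity of $P$. By analytic perturbation theory and Eq.~(\ref{gap}), $E$ and $\Pi=|\chi\rangle\langle\chi|$ are smooth in $f$. Put $D_x=1+\cN+\cU+V_x$ and $B=a^\dagger(f)+a(f)+E$. Then
\begin{equation}
R_x=D_x^{-1}(1-BD_x^{-1})^{-1}.
\label{factor}
\end{equation}
The last factor equals $D_xR_x=1+BR_x$. It is bounded, because $\|B\psi\|\le\frac12\|D_x\psi\|+C\|\psi\|$ and $\|R_x\|\le1$. The derivatives of the potential obey $|V^{(k)}|\le CV^{1+k/6}$, so $|\partial_x^kD_x|\le CD_x^{1+k/6}$. For $k\le3$ the chain rule gives
\[
|\partial_x^kD_x^{-1}|\le CD_x^{k/6-1}\le C(\cN+1)^{-1/2}.
\]
Thus $D_x^{-1}$ and $BD_x^{-1}$ have bounded $x$ derivatives up to third order. By Eq.~(\ref{factor}), $R_x$ and $P(x)$ are twice continuously differentiable in $x$, and these derivatives are smooth in $f$. All bounds are uniform in $x$ and in $\|f\|^2\le\Lambda$.

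Consequently, the nonlinearity in Eq.~(\ref{GP}) is a continuously differentiable map of $D(h)$ into itself. For normalized $\varphi$, its norm is at most $C(1+\|\varphi\|_\infty^2)\|\varphi\|_{D(h)}$. The Hellmann-Feynman theorem and Eq.~(\ref{pull}) give $\delta E/\delta u(x)=-P(x)$. The energy
\[
\langle\varphi,h\varphi\rangle+\frac g2\int|\varphi|^4dx+\kappa E[s\varphi]
\]
therefore changes at the bounded rate $-2\kappa\int s\dot sP|\varphi|^2dx$. This bounds the $H^1$ norm and hence $\|\varphi\|_\infty$, so the unique local solution in $D(h)$ is global.

For a continuously differentiable nonlinearity, mild solutions that start in the domain of the generator are classical (Ref.~\cite{Pazy}, Theorem 6.1.5). Here that domain is $D(h^2)$. Thus $\varphi_t$ is $C^1$ in time with values in $D(h)$ and, by Eq.~(\ref{GP}), $C^2$ with values in $L^2$. In particular, $\varphi$ and $\dot\varphi$ are bounded in $L^2$ and $L^\infty$.

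We choose the phase of $\chi$ so that $\langle\chi,\dot\chi\rangle=0$. Equation~(\ref{pull}) and its time derivative show that $\chi$ and $\dot\chi$ have bounded expectation values of $T=\int a^\dagger ha\,dx$. The adiabatic generator \cite{Kato}
\begin{equation}
G=i[\dot\Pi,\Pi]=i\big(|\dot\chi\rangle\langle\chi|-|\chi\rangle\langle\dot\chi|\big)
\end{equation}
is then such that $G$, $\dot G$, $T^{1/2}G$ and $\cN^{1/2}G$ are all bounded.

We now turn to the many-body dynamics. Let $\Phi_t$ be the state in the frame displaced by $\sqrt N\varphi_t$, where $c$ is a time-independent annihilation operator. Up to a constant, $\Phi_t$ evolves with
\begin{align}
L={}&\int c^\dagger hc\,dx+T+Q_2+Q_3+Q_4\nonumber\\
&+\kappa NK-\kappa\sqrt N\,Y[s\tilde a].
\label{L}
\end{align}
Here $\tilde a=a-\alpha$, $Y[A]=\int(c^\dagger A+A^\dagger c)\,dx$, and
\begin{align*}
Q_2&=g\int\Big[2|\varphi|^2c^\dagger c+\tfrac12(\varphi^2c^\dagger c^\dagger+\mathrm{H.c.})\Big]dx,\\
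Q_3&=\frac g{\sqrt N}\int(\varphi\,c^\dagger c^\dagger c+\mathrm{H.c.})\,dx,\\
Q_4&=\frac g{2N}\int c^\dagger c^\dagger cc\,dx .
\end{align*}
The remaining terms linear in $c$ cancel by Eqs.~(\ref{GP}) and (\ref{pull}).

All commutators below are understood as quadratic forms. In each sector of fixed total atom number, $H$ has a constant form domain and a bounded, smooth time dependence. The evolution then preserves this domain \cite{Kisynski}. After adding a multiple of the conserved atom number, $H$ is positive and its form bounds the commutators that we use. The displacement and $G$ also preserve its form domain.

With expectation values taken in $\Phi_t$ and $\cN_c=\int c^\dagger c\,dx$, define $\nu=\langle1+\cN_c\rangle$ and
\begin{equation}
\cF=\Big\langle1+\int c^\dagger(h+1)c\,dx+T+Q_4+\kappa NK\Big\rangle\ge\nu .
\end{equation}
We call an operator \emph{controlled} if its expectation value is at most $C\sqrt{\nu\cF}$ in modulus.

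The operators $Q_2$ and $Q_3$, their time derivatives, and their commutators with $\cN_c$ are controlled. For the $c^\dagger c$ terms this is immediate. For the cubic terms it follows from the Cauchy-Schwarz inequality, which gives the bound $C\langle Q_4\rangle^{1/2}\langle\cN_c\rangle^{1/2}$. For the pairing terms we use the 1D Sobolev inequality
\[
|\Phi(x,x,\dots)|^2\le C\|\Phi(\cdot,x,\dots)\|_{H^1}^2
\]
in each sector of fixed $\cN_c$. For any $k\in L^2$ it gives
\[
\Big|\Big\langle\int k\,c^\dagger c^\dagger dx\Big\rangle\Big|\le C\|k\|_2\,\nu^{1/2}\Big\langle\int c^\dagger(h+1)c\,dx\Big\rangle^{1/2}.
\]

The coupling between the two fields carries a factor $\sqrt N$ and needs more care. Let $A(x)$ act on the Rydberg field and satisfy
\begin{equation}
\langle\chi,A(x)\chi\rangle=0,\quad\int\|A(x)\psi\|^2dx\le C\langle\psi,(K+1)\psi\rangle .
\label{A}
\end{equation}
We claim that $\sqrt N\,Y[A]$ is controlled. Split $\Phi=\zeta\otimes\chi+\Phi^\perp$, where $\Phi^\perp=(1-\Pi)\Phi$. The gap gives $\|\Phi^\perp\|^2\le\langle K\rangle/\gamma$. By the Cauchy-Schwarz inequality and the second condition in Eq.~(\ref{A}),
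\[
\Big|\Big\langle\Phi,\int c^\dagger A\,dx\;\Phi^\perp\Big\rangle\Big|\le C\nu^{1/2}\langle K\rangle^{1/2}.
\]
For the other part, expand $A(x)\chi=\sum_lv_l(x)e_l$ in an orthonormal basis. The vector
\[
\int c^\dagger A\,dx\;\zeta\otimes\chi=\sum_lc^\dagger(v_l)\zeta\otimes e_l
\]
has squared norm at most $\nu\sum_l\|v_l\|^2\le C\nu$. By the first condition in Eq.~(\ref{A}), it overlaps only with $\Phi^\perp$. Hence $|\langle Y[A]\rangle|\le C\nu^{1/2}\langle K\rangle^{1/2}$, which proves the claim.

By Eq.~(\ref{apriori}), the claim applies to $A=s\tilde a$. It also applies to $A=-is\tilde a$, which arises in the commutator with $\cN_c$. We conclude that $|\dot\nu|\le C\cF$ and that $\langle L-G\rangle=\cF-\nu+O(\sqrt{\nu\cF})$. For a sufficiently large constant $C_1$, therefore,
\begin{equation}
\cJ\equiv\langle L-G\rangle+C_1\nu\quad\text{satisfies}\quad\tfrac12\cF\le\cJ\le C\cF .
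\label{J}
\end{equation}

The derivative $\dot L$ contains terms of order $N$ and $\sqrt N$ that cannot be bounded by $C\cF$. Subtracting $G$ removes both. Indeed,
\begin{align}
\frac{d}{dt}\langle L-G\rangle={}&\langle\dot Q_2+\dot Q_3-\dot G-i[T,G]\rangle\nonumber\\
&+\kappa N\langle Z\rangle-\kappa\sqrt N\langle Y[A']\rangle,
\label{derivative}
\end{align}
with
\[
Z=\dot K-i[K,G],\qquad A'=\dot s\tilde a-s\big(\dot\alpha+i[a,G]\big).
\]
The first line of Eq.~(\ref{derivative}) is $O(\cF)$, since $\dot G$ and $T^{1/2}G$ are bounded.

Since $G\chi=i\dot\chi$ and $K\chi=0$, we have $Z\chi=\dot K\chi+K\dot\chi=0$. As $Z$ is symmetric and $G$ is off-diagonal, $Z=(1-\Pi)\dot K(1-\Pi)$. Now $\dot K=-a^\dagger(\dot f)-a(\dot f)-\dot E$, so Eqs.~(\ref{apriori}) and (\ref{gap}) give $\pm Z\le CK$. The term $\kappa N\langle Z\rangle$ is therefore $O(\cF)$. Finally,
\[
\langle\chi,i[a,G]\chi\rangle=-\langle\chi,a\dot\chi\rangle-\langle\dot\chi,a\chi\rangle=-\dot\alpha,
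\]
so $A'$ satisfies the first condition in Eq.~(\ref{A}). It satisfies the second because $\cN^{1/2}G$ is bounded and $\dot\alpha\in L^2$. The last term of Eq.~(\ref{derivative}) is thus controlled.

Altogether $\dot\cJ\le C\cJ$. Initially $\cF=1+\langle\chi,T\chi\rangle\le C$, so Gr\"onwall's inequality and Eq.~(\ref{J}) prove Eq.~(\ref{main}). After an abrupt switch-off the two fields decouple. The same argument, with the Rydberg terms omitted, then propagates the bound on $\langle\int c^\dagger(h+1)c\,dx+Q_4\rangle$. This completes the proof.

We can now test the earlier functionals against the exact one. Write $\chi(\eta)=\chi(\emptyset)\,\Gamma(\eta)\prod_{y\in\eta}f(y)$, in the manner of Kirkwood and Thomas \cite{Kirkwood}. The eigenvalue equation becomes $E=-\int u(x)\Gamma(x)\,dx$ together with
\begin{align*}
&[|\eta|+\cU(\eta)]\,\Gamma(\eta)=\sum_{y\in\eta}\Gamma(\eta\setminus y)\\
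&\qquad+\int u(z)\big[\Gamma(\eta\cup z)-\Gamma(\eta)\Gamma(z)\big]dz .
\end{align*}
We solve it in powers of $u$. Let $w=V/(2+V)=1/(1+x^6)$. For three points, let $w_1,w_2,w_3$ and $V_1,V_2,V_3$ be the values at the separations $y-z$, $x-z$ and $x-y$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials of the $w_i$. At order zero, $\Gamma_0(x)=1$, $\Gamma_0(x,y)=1-w_3$, and
\[
\Gamma_0(x,y,z)=q\equiv\frac{3-\sigma_1}{3+V_1+V_2+V_3}.
\]
The next orders are
\begin{align*}
\Gamma_1(x)&=-\int u(z)\,w_2\,dz,\\
\Gamma_1(x,y)&=\frac{1-w_3}{2}\int u(z)\,(q-1+w_3-w_1-w_2)\,dz,\\
\Gamma_2(x)&=\int u(y)\big[\Gamma_1(x,y)-\Gamma_1(x)-\Gamma_1(y)\big]dy .
\end{align*}
Symmetrizing in $x,y,z$, we obtain the Taylor expansion
\begin{equation}
E=-\int u+\iint w\,uu-\iiint\Theta\,uuu+\dots,
\label{series}
\end{equation}
where $6\Theta=4\sigma_2+(3-\sigma_1)(q-1+\sigma_1)$. The second term is the familiar soft-core potential. The third is a three-body attraction $-6|\varDelta|\beta^6\Theta$. A three-body potential of related form is known for Rydberg polaritons \cite{Jachymski}.

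From $V_i=2w_i/(1-w_i)$ we find
\[
3+V_1+V_2+V_3=\frac{3-\sigma_1-\sigma_2+3\sigma_3}{1-\sigma_1+\sigma_2-\sigma_3}.
\]
The kernel can therefore be written as a sum of nonnegative terms,
\begin{equation}
6\Theta=4\sigma_2+(3-\sigma_1)(\sigma_2-\sigma_3)+q(\sigma_2-3\sigma_3).
\end{equation}
We have $0\le3\sigma_3\le\sigma_2$, and $q\le(3-w_i)/(3+V_i)=1-w_i$ for each $i$. It follows that
\begin{align*}
6\Theta&\ge\sum_{i<k}w_iw_k\big[4+\tfrac23(2-w_i-w_k)\big],\\
6\Theta&\le\sum_{i<k}w_iw_k\big[8-\tfrac32(w_i+w_k)\big].
\end{align*}
Put $I=\int w\,dx=2\pi/3$ and $\iint\Theta\,dy\,dz=jI^2$. Since $\int w^2dx=5I/6$, integration of these bounds gives
\begin{equation}
19/9\le j\le11/4 .
\label{j}
\end{equation}
For a cloud much longer than $R_B$, each term of Eq.~(\ref{series}) becomes local. With $X=2Iu=2\pi\rho/3\rho_B$,
\begin{equation}
V_{MF}=\epsilon_0\Big(X-\frac{3j}{4}X^2+\dots\Big).
\end{equation}

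At weak dressing and low density, the variational energy density of Refs.~\cite{Honer,Plodzien} is
\[
\min_z\big(z^2-2\sqrt u\,z+Iz^4\big)=-u+Iu^2-4I^2u^3+\dots
\]
This corresponds to $j=4$, which is too large by a factor between $16/11$ and $36/19$. The superatom energy density of Ref.~\cite{Balewski}, with its volume matched to the two-body term, is $(1-\sqrt{1+4Iu})/2I$. It corresponds to $j=2$, which is too small. Neither functional is therefore the large-$N$ limit of Eq.~(\ref{H}). Equation~(\ref{j}) also fixes the low-density value of the parameter in the fitting form $\epsilon_0[1-(1+C_{\rm fit}X)^{-1/C_{\rm fit}}]$ of Ref.~\cite{Plodzien}. It must be $C_{\rm fit}=3j/2-1$, between $13/6$ and $25/8$.

The breathing signal can be obtained without expanding in the density. Let the dressing be spatially uniform, and dilate the profile as $u_\ell(x)=u(x/\ell)/\ell$. This is unitarily equivalent to replacing $\cU$ by $\ell^{-6}\cU$ in $H_R$, so $dE/d\ell=-6\langle\chi,\cU\chi\rangle$ at $\ell=1$. On the other hand, $\delta E/\delta u=-P$ gives $dE/d\ell=-\int xu\,\partial_xP\,dx$. The virial of the dressing force is thus $6E_{\rm vdW}$, where $E_{\rm vdW}=|\varDelta|\langle\chi,\cU\chi\rangle$ is the van der Waals energy of the admixture. For $M=\int x^2\rho\,dx$, Eq.~(\ref{GP}) then yields
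\begin{equation}
\tfrac12\ddot M=2E_{\rm kin}+E_{\rm int}-2E_{\rm trap}+6E_{\rm vdW}.
\label{virial}
\end{equation}
The first three terms contain the kinetic, contact and trap energies of the condensate.

In a stationary dressed state the right-hand side vanishes. Immediately after a sudden switch-off, we therefore have $\ddot M=-12E_{\rm vdW}$. Reference~\cite{Plodzien} defines the effective coupling by fitting the breathing to the scaling equation $\ddot\lambda=\omega_{\rm eff}^2/\lambda^2-\omega_0^2\lambda$ \cite{Castin}, with $M\propto\lambda^2$ and $g_{\rm eff}/g_0=\omega_0^2/\omega_{\rm eff}^2$. If we match the initial acceleration instead, we obtain
\begin{equation}
g_{\rm eff}=\frac{g_0}{1-3E_{\rm vdW}/E_{\rm trap}} .
\label{geff}
\end{equation}
This holds at any density, and without the local-density or Thomas-Fermi approximation.

When $E_{\rm kin}$ is negligible, Eq.~(\ref{geff}) becomes $g_{\rm eff}=g_0(1+6E_{\rm vdW}/E_{\rm int})$. In a long cloud, Eq.~(\ref{series}) gives $6\langle\chi,\cU\chi\rangle=I\int u^2-2jI^2\int u^3+\dots$. For a parabolic profile with peak density $\rho_0$, and with units restored, we find
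\begin{equation}
g_{\rm eff}=g_0+\frac{\pi}{12}\frac{\hbar\varOmega^4}{|\varDelta|^3}R_B\Big(1-\frac{4\pi j}{7}\frac{\rho_0}{\rho_B}+\dots\Big).
\end{equation}

As an example, take the $^{87}$Rb parameters of Ref.~\cite{Plodzien}: $R_B=3.13\,\mu$m, $|\varDelta|=2\pi\times100$~kHz, $\omega_0=2\pi\times30$~Hz, $g_0=2.08\times10^{-38}$~J\,m, $N=1000$ and $\beta=0.07$. They correspond to $\kappa\approx8$, $s^2\approx5$ and $g\approx850$. The minimum lifetime quoted there, $3.1$~ms, is a tenth of the axial period, so the stationary dressed state is hard to prepare.

Because our result covers the turn-on, one may use a short pulse instead. To first order in the dressing and in the Thomas-Fermi limit, the undressed energy is unchanged, and Eq.~(\ref{virial}) reduces to
\[
\delta\ddot M+3\omega_0^2\,\delta M=12E_{\rm vdW}(t).
\]
A flat pulse of length $\tau$ then excites $2|\sin(\sqrt3\,\omega_0\tau/2)|$ times the amplitude of the stationary scheme. In this approximation, and neglecting decay, the two amplitudes are equal already at $\tau=3.2$~ms.

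The theory has some limits. Equation~(\ref{main}) is asymptotic: its constant grows with $g$, $\Lambda$ and $t_{\max}$, and we do not claim that it is numerically small for the example above. The result applies to a condensate that starts in a stationary solution of Eq.~(\ref{GP}), but we have not shown that the exact many-body ground state has this form. At high density $P$ has no closed form that we know of, although Eq.~(\ref{P}) reduces it to an $N$-independent problem with at most $\int\beta^2\rho\,dx$ excitations on average. Within these limits, Eq.~(\ref{GP}) also governs the spatially and temporally modulated dressing suggested in Ref.~\cite{Plodzien}. This includes modulation on the scale of $R_B$, where no local functional applies.

\end{document}
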